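\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Strong Connectivity Oracle with Linear Space\\ and Constant Query Time via Laminar Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a \emph{$k$-fault-tolerant strong connectivity oracle} for directed graphs with $2^{O(k\log k)}n$ space and $2^k\poly(k)$ query time. For constant $k$, it has linear space and constant query time, answers every query correctly, and can be built in deterministic polynomial time. The best previous oracle, due to Anand, Saranurak, and Wang, is randomized and has $2^{O(k^4\log k)}n^{1+o(1)}$ space and $2^{O(k^4\log k)}n^{o(1)}$ query time.

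The oracle rests on a structural theorem: the rooted minimal cuts of size at most $k$ are covered by $2^{O(k\log k)}$ laminar families of such cuts. To prove it, we reduce the number of outputs of deterministic directed flow-augmentation from $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ to $2^{O(k\log k)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{$k$-fault-tolerant strong connectivity oracle} for an $n$-vertex directed graph $G$ receives a set $F$ of at most $k$ failed edges and decides whether $G-F$ is strongly connected. We want it to be both small and fast.

For constant $k$, the reachability preservers of \cite{BCR} give linear space with linear query time. The algebraic oracle of \cite{BS} gives constant query time with roughly quadratic space. Recently, Anand, Saranurak, and Wang \cite{ASW} came close to the best of both: their randomized oracle has $2^{O(k^4\log k)}n^{1+o(1)}$ space and $2^{O(k^4\log k)}n^{o(1)}$ query time. They leave open whether the $n^{o(1)}$ factors can be improved and whether randomness can be avoided. The strongest form of their question is the following.
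\begin{center}
\emph{For constant $k$, is there a deterministic oracle with $O(n)$ space and $O(1)$ query time?}
\end{center}
We show that there is, and we also improve the dependence on $k$.

\begin{theorem}\label{thm:main}
For every directed graph $G$ and every $k\ge2$, there is an oracle with $2^{O(k\log k)}n$ space that, for every set $F$ of at most $k$ edges, correctly decides in time $2^k\poly(k)$ whether $G-F$ is strongly connected. It can be built deterministically in time $(kn)^{O(k)}$, or in time $2^{O(k\log k)}n^{O(1)}$ by a Monte Carlo algorithm that succeeds with high probability.
\end{theorem}

An exponential dependence on $k$ is necessary. As noted in \cite{ASW}, the construction of \cite{HSW} gives a space lower bound of $\Omega(\min\{n^2,2^{k/2}n\})$ bits. We do not close the remaining gap between $k$ and $k\log k$ in the exponent.

With a larger exponent, the construction can be both deterministic and fixed-parameter tractable, and it extends to higher edge connectivity. The corresponding bounds in \cite{ASW} again have $n^{o(1)}$ factors and use randomness.

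\begin{theorem}\label{thm:lambda}
Let $k,\lambda\ge1$ and $\ell=k+\lambda$. In deterministic time $2^{O(\ell^2\log\ell)}n^{O(1)}$, one can build an oracle with $2^{O(\ell^2\log\ell)}n$ space that, for every set $F$ of at most $k$ edges, decides in time $2^{O(\ell^2\log\ell)}$ whether $G-F$ is $\lambda$-strongly connected.
\end{theorem}

\paragraph{Consequence for $(s,t)$-reachability.}
Fault-tolerant $(s,t)$-reachability reduces to strong connectivity \cite{ASW}, so it also has an oracle with linear space and constant query time for every constant $k$. Ahi et al.~\cite{Ahi} asked for such an oracle for $k\geq 3$, and obtained $O(n\log n)$ space and $O(\log n)$ query time. The case $k=2$ was solved by Choudhary \cite{Cho}.

\paragraph{Main technical contribution: laminar covers.}
Fix a root $s$. A \emph{$k$-bond} is a nonempty set $T\not\ni s$ such that $G[T]$ is strongly connected, at most $k$ edges enter $T$, and $s$ reaches the tail of each such edge in $G-T$. These sets represent the $s$-rooted minimal cuts of size at most $k$. There can be $n^{\Omega(k)}$ of them, but we can enlarge them so that they fit into a few trees. A family is \emph{laminar} if any two of its sets are disjoint or nested.

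\begin{theorem}[Laminar cover]\label{thm:laminar}
Suppose $s$ reaches every vertex. In deterministic time $2^{O(k\log k)}n^{O(1)}$, one can compute a family $\W$ of $k$-bonds, partitioned into $2^{O(k\log k)}$ laminar families, with the following property. For every $k$-bond $T$ and every edge $e$ entering $T$, some $W\in\W$ contains $T$ and is also entered by $e$.
\end{theorem}

\paragraph{Improved flow-augmentation.}
The proof uses the flow-augmentation technique of Kim, Kratsch, Pilipczuk, and Wahlstr\"om \cite{KKPW}. Write $G+A$ for the graph obtained by adding the edges of $A$ with infinite capacity. Their deterministic algorithm outputs $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ sets $A$, which is too many for linear space. We remove the dependence on $n$.

\begin{theorem}\label{thm:augment}
Given a directed graph $G$, vertices $s,t$, and $k\ge2$, one can compute in deterministic time $2^{O(k\log k)}n^{O(1)}$ a family of $2^{O(k\log k)}$ sets $A\subseteq V\times V$ such that every minimal $(s,t)$-cut of size at most $k$ is a minimum $(s,t)$-cut of $G+A$ for some $A$ in the family.
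\end{theorem}

The exponent $k\log k$ matches the one known for randomized flow-augmentation in undirected graphs \cite{KKPW2}. We treat only minimal cuts, and not the more general star cuts of \cite{KKPW}.

\paragraph{Roadmap.}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:augment} is proved in Section~\ref{sec:augment} and Theorem~\ref{thm:laminar} in Section~\ref{sec:laminar}. Section~\ref{sec:oracle} builds the two oracles.

\paragraph{More related work.}
In undirected graphs, recent work gives deterministic connectivity labels for edge failures \cite{LPS}, and vertex-failure oracles whose update and query times are independent of $n$ \cite{LLPSW}. In directed graphs, a subgraph with $O(k4^kn\log n)$ edges can preserve all strongly connected components under $k$ failures \cite{HSW}. For that problem, the $\log n$ factor is necessary already when $k=2$ \cite{LF}.

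\section{Technical Overview}\label{sec:overview}

\paragraph{Strong Connectivity Oracle.}
By the matrix-tree theorem, an edge set $Z$ is a rooted cut exactly when a certain $|Z|\times|Z|$ matrix is singular. Its entry $Q[f,e]$ depends only on the edges $e,f\in Z$. This low-rank update idea is standard, see for example \cite{BS}, but storing all of $Q$ takes quadratic space.

We only need the entries for which $e$ and $f$ enter a common bond. In that case, Theorem~\ref{thm:laminar} gives a set $W$ that is entered by $e$ and contains the head of $f$. Inside $W$, column $e$ of $Q$ is determined by $k$ boundary values. We pass these values down the laminar tree by multiplying $k\times k$ matrices, and such path products can be evaluated in $\poly(k)$ time.

\paragraph{Laminar Cover.}
We let $\W$ consist of the maximal $k$-bonds entered by each edge. Flow-augmentation divides the bonds containing a fixed vertex into few classes, and we refine these classes until each is closed under union. Maximality then forces the sets of $\W$ containing that vertex to form few chains. To pass from chains at each vertex to global laminar families, we adapt the pillar method that Davies and McCarty \cite{DM} introduced for coloring circle graphs.

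\paragraph{Flow-Augmentation.}
Let $S$ be the source side of an unknown minimal cut $Z$. We maintain a flow and a few vertex sequences, each of which has a prefix of unknown length inside $S$. As in \cite{KKPW}, we look at the last vertex of each flow path that is reachable in the residual graph, here starting from those prefixes. We show that we can either increase the flow, or build a new sequence whose prefix inside $S$ reaches one more edge of $Z$. Each event happens at most $k$ times, and each step has only $\poly(k)$ options.

The new sequence must skip a few pieces of a flow path. To limit the candidates for these pieces, we use an anti-isolation argument in the spirit of \cite{PW,HSW}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph Notions.}
The graph $G=(V,E)$ has $n$ vertices and $m\le n^{O(1)}$ edges, each of capacity one. Parallel edges are allowed and loops are discarded. We write $\delta^-(X)$ and $\delta^+(X)$ for the edges of $G$ entering and leaving $X$, and $\rho(X)=|\delta^-(X)|$. The function $\rho$ is submodular. A \emph{list} $\Lambda$ is a sequence of distinct edges of $G$. We write $\first_\Lambda(X)$ for its first edge with head in $X$, if there is one.

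Space is measured in words of a word RAM, where a word holds a vertex, an edge name, or an address. A failed edge is given by its name and endpoints.

\paragraph{Cuts.}
An $(s,t)$-cut is an edge set whose deletion leaves no path from $s$ to $t$. It is \emph{minimal} if no proper subset is an $(s,t)$-cut. For a minimal $(s,t)$-cut $Z$, the \emph{source side} $S$ is the set reached from $s$ in $G-Z$, and the \emph{sink side} $T$ is the set that reaches $t$ in $G-Z$. These sets are disjoint, and $Z=\delta^+(S)=\delta^-(T)$. If $T$ is a $k$-bond and $t\in T$, then $\delta^-(T)$ is a minimal $(s,t)$-cut with sink side $T$.

An \emph{$s$-rooted cut} is an $(s,t)$-cut for some $t$. The next observation is essentially from \cite{ASW}.

\begin{lemma}\label{lem:bond}
Every $s$-rooted cut of size at most $k$ contains $\delta^-(T)$ for some $k$-bond $T$.
\end{lemma}
\begin{proof}
Pass to an inclusion-minimal rooted cut $Z$, and let $U$ be the set of vertices unreachable in $G-Z$. Let $T$ be a source strongly connected component of $(G-Z)[U]$. Then $\delta^-(T)\subseteq Z$. No edge of $Z$ has its tail in $U$, since such an edge could be dropped from $Z$. So $s$ reaches all these tails while avoiding $T$.
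\end{proof}

\paragraph{Reachability Preservers.}
We use the following theorem. Parallel edges are handled by subdividing them.

\begin{theorem}[\cite{BCR}]\label{thm:bcr}
Given $G$, $s$, and $k$, one can compute in deterministic time $2^kn^{O(1)}$ a spanning subgraph $G'$ with all in-degrees at most $2^k$ such that, for every set $F$ of at most $k$ edges, $s$ reaches the same vertices in $G-F$ and in $G'-F$.
\end{theorem}

It implies a form of the anti-isolation lemma of \cite{PW,HSW}.

\begin{lemma}\label{lem:hit}
Given $t\in V$ and $Y\subseteq V$, one can compute in time $2^kn^{O(1)}$ a set $Y'\subseteq Y$ of size at most $2^k$ with the following property. If $|F|\le k$ and some vertex of $Y$ reaches $t$ in $G-F$, then so does some vertex of $Y'$.
\end{lemma}
\begin{proof}
Reverse $G$, and add a new vertex $y$ with an edge from each vertex of $Y$. Apply Theorem~\ref{thm:bcr} with root $t$, and let $Y'$ be the remaining in-neighbors of $y$.
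\end{proof}

\section{Flow-Augmentation}\label{sec:augment}

Throughout this section we fix $G,s,t,k$. We assume that $s$ reaches $t$, as otherwise the only minimal cut is empty. We first prove Theorem~\ref{thm:augment} in the following form, and then refine its output.

\begin{lemma}\label{lem:augment}
In deterministic time $k^{O(k)}n^{O(1)}$, one can compute $k^{O(k)}$ sets $A$ with the following property. For every minimal $(s,t)$-cut $Z$ with $|Z|\le k$, one of these sets has no edge leaving the source side of $Z$, and gives a maximum $(s,t)$-flow of value $|Z|$ in $G+A$.
\end{lemma}

\subsection{The Branching Algorithm}

A \emph{state} is a pair $(A,\Sigma)$, where $A\subseteq V\times V$ and $\Sigma$ is a set of vertex sequences, each starting with $s$.

For the analysis, fix a minimal cut $Z$ with $|Z|\le k$, source side $S$, and sink side $T$. A state is \emph{safe} if no edge of $A$ leaves $S$. The \emph{good prefix} of a sequence is its longest prefix contained in $S$. An edge of $Z$ is \emph{found} if its tail lies in the good prefix of some $\sigma\in\Sigma$.

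Consider a state where $G+A$ has maximum flow value $\mu<k$. Fix a maximum flow consisting of $\mu$ simple paths, and let $H$ be its residual graph. If the state is safe, then the residual capacity leaving $S$ is $|Z|-\mu$. So at most $k$ edges of $H$ leave $S$.

\paragraph{Jumps.}
Fix $\sigma=(v_1,v_2,\dots)\in\Sigma$ and a flow path $P$. Let $\phi(i)$ be the last vertex of $P$ reachable in $H$ from $\{v_1,\dots,v_i\}$. Let $w_1,\dots,w_r$ be the distinct values of $\phi$, in order along $P$. Let $u_j=v_i$ for the least $i$ with $\phi(i)=w_j$. In particular, $u_1=s$.

Choose a path $J_j$ from $u_j$ to $w_j$ in $H$. No vertex of $J_j$ is reachable in $H$ from a vertex preceding $u_j$ in $\sigma$, since that vertex would then reach $w_j$. Hence \emph{the paths $J_j$ are vertex-disjoint}.

The \emph{frontier} of $(\sigma,P)$ is the vertex $w_g=\phi(i)$, where $i$ is the length of the good prefix of $\sigma$. The algorithm does not know $g$. Note that $u_1,\dots,u_g\in S$.

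We now give two operations on $(\sigma,P)$. The first increases the flow.

\begin{lemma}\label{lem:link}
Adding $(w_1,u_2),\dots,(w_{r-1},u_r)$ and $(w_r,t)$ to $A$ increases the maximum flow. If the state is safe and the part of $P$ from the frontier to $t$ avoids $S$, then the new state is safe.
\end{lemma}
\begin{proof}
The new edges join the paths $J_j$ into an augmenting path. For $j<g$, the $j$-th new edge has its head $u_{j+1}$ in $S$. For $j\ge g$, its tail $w_j$ is outside $S$.
\end{proof}

The second operation finds an edge of $Z$.

\begin{lemma}\label{lem:extend}
In time $2^{O(k)}n^{O(1)}$, and without knowing $Z$, one can compute $\poly(k)$ sequences starting with $s$, each of length at most $n+1$, with the following property. Suppose the state is safe and the frontier is in $S$. Let $e$ be the first edge of $Z$ on the part of $P$ from the frontier to $t$. Then $\tail(e)$ lies in the good prefix of one of these sequences.
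\end{lemma}
\begin{proof}
The \emph{window} $I_j$ consists of the vertices of $P$ from $w_j$ up to, but not including, $w_{j+1}$. The last window $I_r$ runs from $w_r$ to $t$.

\emph{Construction.} For each $q\le r$, start with the windows $I_1,\dots,I_{q-1}$ and repeat the following $2k$ times: apply Lemma~\ref{lem:hit} in $G$ to the union $Y$ of the remaining windows, and remove every window that meets $Y'$. Let $N_q$ be the set of indices of the removed windows, and define
\[
C_q=\{\,j: 1\le j<q,\text{ and } 0\le j-j'\le 2k\text{ for some }j'\in N_q\cup\{0\}\,\}.
\]
Then $|C_q|\le(2k+1)(2k\cdot 2^k+1)\le2^{4k}$. Greedily choose colors $\chi(q)\in\{0,\dots,2^{4k}\}$ so that $\chi(q)\ne\chi(j)$ for all $j\in C_q$. For each of the first $8k^2+1$ primes $\pi$ and each residue $a$ modulo $\pi$, output one sequence. It consists of $s$, followed in path order by the vertices of all windows $I_j$ with $\chi(j)\equiv a\pmod\pi$.

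\emph{Correctness.} Since the state is safe, $P$ can leave $S$ only along an edge of $Z$. So $e$ exists, and $P$ stays in $S$ from $w_g$ to $\tail(e)$. Let $I_q$ be the window containing $\tail(e)$, so that $q\ge g$. Call an index $j<q$ \emph{bad} if $I_j\not\subseteq S$.

There are at most $2k$ bad indices. Indeed, a bad $j$ satisfies $j<g$, so $u_j\in S$. If $w_j\notin S$, then $J_j$ contains an edge of $H$ leaving $S$. If $w_j\in S$, then $I_j$ contains both ends of an edge of $Z$. By disjointness, each case occurs at most $k$ times.

Next, every $j<q$ with $I_j\cap T\ne\emptyset$ lies in $N_q$. Otherwise $Y$ meets $T$ in each of the $2k$ rounds, and hence so does $Y'$. Each round then removes a window meeting $T$. Together with $j$, this gives $2k+1$ bad indices, a contradiction.

Now let $j$ be bad. Take a maximal subpath of $P$ outside $S$ that meets $I_j$. Its first vertex is the head of an edge of $Z$, and so lies in $T$. Let $I_{j'}$ be the window containing this vertex, with $j'=0$ if the vertex precedes $w_1$. Then $j'\in N_q\cup\{0\}$. All of $j'+1,\dots,j$ are bad, so $j-j'\le2k$. Thus $j\in C_q$.

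It follows that $\prod_{j\text{ bad}}|\chi(q)-\chi(j)|$ is a positive integer of size at most $2^{8k^2}$. One of our primes $\pi$ does not divide it. The sequence for this $\pi$ and $a=\chi(q)\bmod\pi$ includes $I_q$ and skips every bad window. So its good prefix contains $\tail(e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:augment} and Theorem~\ref{thm:augment}]
Build a tree of states with root $(\emptyset,\{(s)\})$. A state is a leaf if its depth is $2k$ or its flow value is at least $k$. Any other state has the following children for each pair $(\sigma,P)$: one that enlarges $A$ as in Lemma~\ref{lem:link}, and one for each sequence of Lemma~\ref{lem:extend}, which is added to $\Sigma$. Each state has $\poly(k)$ children, so the tree has $k^{O(k)}$ states. We output all their sets $A$.

We claim that a safe state with $\mu<|Z|$ has a safe child with larger flow value or with more found edges. In safe states both quantities are at most $k$, and they never decrease. So the claim yields a safe state with $\mu=|Z|$, as required.

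Let $R$ be the set reachable in $H$ from the good prefixes of all sequences in $\Sigma$. If $t\in R$, then some pair $(\sigma,P)$ has frontier $t$, and Lemma~\ref{lem:link} proves the claim.

Suppose $t\notin R$. No residual edge leaves $R$. Hence every flow path $P$ leaves $R$ exactly once, along an edge $c_P$ of $G$, and does not return. These $\mu$ edges form $\delta^+(R)$. The tail of $c_P$ is the last vertex of $P$ in $R$, so it is the frontier of $(\sigma,P)$ for some $\sigma$. There are two cases.
\begin{itemize}
\item Some $c_P\notin Z$ has its tail in $S$. The next edge of $Z$ on $P$ has its tail outside $R$, so it is not yet found. By Lemma~\ref{lem:extend}, it is found in some child.
\item Every $c_P$ with tail in $S$ belongs to $Z$. Then no path from $s$ in $G-Z$ leaves $R$, so $S\subseteq R$. Since $Z$ is minimal and $\delta^+(R)$ is a smaller cut, some $c_P$ is not in $Z$. Its tail is outside $S$, and all later vertices of $P$ are outside $R$. So Lemma~\ref{lem:link} applies.\qedhere
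\end{itemize}
\end{proof}

\subsection{Keeping Only Minimal Cuts}

A minimum cut of $G+A$ need not be a minimal cut of $G$. We now remove such cuts, so that we can later take unions of bonds.

A \emph{frame for $t$} consists of a set $A\subseteq V\times V$ and simple $(s,t)$-paths $P_1,\dots,P_\kappa$ in $G+A$, where $\kappa\le k$ and no two paths share an edge of $G$. A set $T\subseteq V-s$ containing $t$ is \emph{tight} in the frame if
\begin{itemize}
\item every vertex of $T$ reaches $t$ in $G[T]$, and
\item no edge of $A$ enters $T$, and $\rho(T)=\kappa$.
\end{itemize}
Each $P_i$ enters a tight set $T$ exactly once, along an edge $e_i(T)$ of $G$, and then stays in $T$. These $\kappa$ edges form $\delta^-(T)$.

\begin{lemma}\label{lem:union}
If $T$ and $T'$ are tight, then $T\cup T'$ is tight, and $e_i(T\cup T')$ is the earlier of $e_i(T)$ and $e_i(T')$ on $P_i$. Given $C\subseteq V-s$, one can find in polynomial time the largest tight subset of $C$, and the largest strongly connected tight subset of $C$, whenever such subsets exist.
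\end{lemma}
\begin{proof}
No edge of $A$ enters $T\cup T'$ or $T\cap T'$. So the paths show that both sets have $\rho\ge\kappa$, and submodularity gives equality. This implies the first statement.

For the second, alternate two steps until $C$ is stable. First, use a maximum flow computation to replace $C$ by its largest subset that contains $t$ and has incoming capacity $\kappa$ in $G+A$, stopping if there is none. Then keep only the vertices that reach $t$ in $G[C]$, or respectively only the strongly connected component of $t$ in $G[C]$. Both steps retain every subset of the desired kind, and a stable $C$ is of that kind.
\end{proof}

To \emph{restrict} a frame is to enlarge $A$ while keeping the paths. This can only remove tight sets. Given a list $\Lambda$, call an edge $a$ a \emph{record} of $(P_j,\Lambda)$ if it belongs to both, and no edge that follows $a$ on $P_j$ precedes $a$ in $\Lambda$. Records appear in the same order on $P_j$ and in $\Lambda$.

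\begin{lemma}\label{lem:restrict}
Given a frame, an index $j$, and a list $\Lambda$, one can restrict the frame in polynomial time so that a tight set $T$ stays tight if and only if $e_j(T)=\first_\Lambda(T)$. For every such $T$, the edge $e_j(T)$ is a record of $(P_j,\Lambda)$.
\end{lemma}
\begin{proof}
Add to $A$ a copy of every edge of $G$ on $P_j$ that is not a record. For every record $a$ and every $f$ preceding $a$ in $\Lambda$, also add $(\tail(a),\head(f))$.

If no new edge enters $T$, then $e_j(T)$ is a record and no earlier edge of $\Lambda$ has its head in $T$. So $e_j(T)=\first_\Lambda(T)$.

Conversely, suppose $e_j(T)=\first_\Lambda(T)$. All later edges of $P_j$ have their heads in $T$, so $e_j(T)$ is a record and no added copy enters $T$. Consider a new edge $(\tail(a),\head(f))$ with $\head(f)\in T$. The record $a$ follows $e_j(T)$ in $\Lambda$, and hence also on $P_j$. So $\tail(a)\in T$, and the edge does not enter $T$.
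\end{proof}

\begin{lemma}\label{lem:exact}
In deterministic time $k^{O(k)}n^{O(1)}$, one can compute $k^{O(k)}$ frames for $t$ such that:
\begin{enumerate}
\item The sink side of every minimal $(s,t)$-cut of size at most $k$ is tight in some frame.
\item If $T$ is tight in some frame, then $s$ reaches the tail of every edge of $\delta^-(T)$ in $G-T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:augment} to the reverse graph with $s$ and $t$ exchanged, and reverse the outputs. Those with flow value at most $k$, together with maximum flows, are frames satisfying the first property.

We refine each frame in $\kappa$ branching steps. We maintain an index set $J$, initially empty. For each $i\in J$ we also maintain a set $E_i$ of edges of $G$ on $P_i$, such that every tight set $T$ satisfies the following.
\begin{itemize}
\item[($*$)] We have $e_i(T)\in E_i$. Moreover, for each $a\in E_i$ with $\tail(a)\notin T$, the vertex $s$ reaches $\tail(a)$ in $G-T$.
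\end{itemize}
Once $J=\{1,\dots,\kappa\}$, this gives the second property.

\emph{One step.} Let $G_J=G-\bigcup_{i\in J}E_i$. For $i\in J$, build a list $\Lambda_i$ by going through the edges $a\in E_i$ in path order. Append $a$, which we call a \emph{seed}. Then search $G_J$ from $\head(a)$, appending each scanned edge that is not yet listed. Also build a list $\Lambda_0$, with no seeds, by searching $G_J$ from $s$. In these lists, the tail of each non-seed edge $z$ is reached from $s$ or from the head of an earlier seed, using only edges listed before $z$.

Branch on $i\in J\cup\{0\}$ and $j\in\{1,\dots,\kappa\}\setminus J$. Restrict the frame by Lemma~\ref{lem:restrict} with $j$ and $\Lambda_i$. Let $E_j$ be the set of records of $(P_j,\Lambda_i)$, and add $j$ to $J$. There are at most $k^2$ branches per step, so the final number of frames is $k^{O(k)}$.

\emph{The invariant holds for $j$.} Let $T$ be tight after the restriction. Then $e_j(T)\in E_j$. Take $z\in E_j$ with $\tail(z)\notin T$. It is no later than $e_j(T)=\first_{\Lambda_i}(T)$ on $P_j$, and hence also in $\Lambda_i$. So all edges listed before $z$ have their heads outside $T$. An earlier seed also has its tail outside $T$, because $P_i$ never leaves $T$. By ($*$), $s$ reaches both ends of every such seed in $G-T$. Following the earlier edges of the list, $s$ reaches $\tail(z)$ in $G-T$.

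\emph{No minimal cut is lost.} Let $T$ be the sink side of a minimal cut, and suppose it is tight before the step. Pick an index $j'\notin J$. Take a path in $G-T$ from $s$ to the tail of $e_{j'}(T)$, and append that edge. Let $a\in E_i$ be the last edge of this path that is not in $G_J$. If there is none, let $i=0$.

Then $e_{j'}(T)$ appears in $\Lambda_i$, and it does so before any seed that follows $a$. The seeds up to $a$ have their heads outside $T$, since $a$ does. Hence $z=\first_{\Lambda_i}(T)$ exists and is not a seed. Its tail is $s$ or the head of an earlier edge, so $z$ enters $T$. Since $z$ lies in $G_J$, we have $z=e_j(T)$ for some $j\notin J$. So $T$ stays tight in the branch $(i,j)$.
\end{proof}

From now on, \emph{the frames for $t$} are those of Lemma~\ref{lem:exact}.

\section{Laminar Cover}\label{sec:laminar}

In this section we prove Theorem~\ref{thm:laminar}. For an edge $e$, let $\W_e$ be the family of inclusion-maximal sets among the $k$-bonds entered by $e$. Let $\W=\bigcup_e\W_e$. This family has the covering property by definition, so it remains to compute it and to partition it.

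\subsection{Chains at Each Vertex}

\begin{lemma}\label{lem:chains}
The family $\W$ can be computed in time $k^{O(k)}n^{O(1)}$. For some $K=k^{O(k)}$, it has the following properties.
\begin{enumerate}
\item[(a)] For each vertex $v$, the sets of $\W$ containing $v$ can be partitioned into at most $K$ chains under inclusion.
\item[(b)] Each $W\in\W$ has a subset $\partial W$ with $1\le|\partial W|\le k$ such that every set of $\W$ that meets $W$, but is not contained in $W$, meets $\partial W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exact}, the $k$-bonds containing $t$ are exactly the strongly connected tight sets of the frames for $t$. For an edge $e$, use Lemma~\ref{lem:union} in each frame for $\head(e)$ to find the largest strongly connected tight set avoiding $\tail(e)$. The maximal sets among these form $\W_e$.

For (a), assign to each $W\in\W$ containing $v$ an edge $e$ with $W\in\W_e$, a frame for $v$ in which $W$ is tight, and the index $i$ with $e=e_i(W)$. Suppose $W\in\W_e$ and $W'\in\W_{e'}$ receive the same frame and index, and $e$ is no later than $e'$ on $P_i$. The set $W\cup W'$ is strongly connected. By Lemma~\ref{lem:union}, it is tight and is entered by $e$. It is therefore a $k$-bond, and the maximality of $W$ gives $W'\subseteq W$. So each choice of frame and index gives a chain.

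For (b), let $\partial W$ be the set of heads of $\delta^-(W)$. A strongly connected set with vertices both inside and outside $W$ contains an edge entering $W$.
\end{proof}

\subsection{From Chains to Laminar Families}

The next lemma completes the proof of Theorem~\ref{thm:laminar}. Its guards play the role of the pillars in \cite{DM}.

\begin{lemma}\label{lem:pillars}
Any set family $\W$ satisfying (a) and (b) can be partitioned, in time polynomial in its size, into $O(k^5K^6)$ laminar families.
\end{lemma}
\begin{proof}
Put $D=kK$, $q=3kD^3$, and $p=4Dq=12kD^4$. For $U\in\W$, the sets that meet $U$ and are not proper subsets of $U$ all meet $\partial U$. So they can be partitioned into at most $D$ chains. Minimum chain partitions can be computed by bipartite matching.

Say that $X$ \emph{splits} $U$ if $X\cap U\ne\emptyset$ and $U\not\subseteq X$. If $X$ splits a subset of $U$, then it splits $U$. A collection of sets splits $U$ if one of its members does.

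\emph{Rounds.} Initially all sets are \emph{alive}. At the start of a round, the maximal alive sets are called \emph{regions}. Each region $U$ chooses at most $5kD^2$ of its vertices as \emph{guards}, as described below. We then process the guards one at a time. The alive sets containing the current guard form a new \emph{group} and stop being alive.

The regions form an antichain, so each meets at most $D$ regions, including itself. Suppose a group formed in this round splits a region $U$. The splitting member lies in a region that meets $U$, and that region meets the region that chose the guard. Hence
\begin{equation}\label{eq:new}
\text{each region is split by at most $D^2\cdot5kD^2=5kD^4$ groups of the current round.}
\end{equation}

\emph{Choosing guards.} We maintain the invariant that, at the start of a round, each alive set is split by at most $p$ groups. Fix a region $U$, and consider the members of old groups that split it. Each contains an old guard and $U$ does not, so none is a subset of $U$. Partition them into at most $D$ chains.

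A set joins a group no later than any of its subsets does. So the members of one group are consecutive along a chain. In each chain, mark one member from the $q$-th group, one from the $2q$-th group, and so on. This marks at most $p/q=4D$ sets per chain. Every run of consecutive unmarked sets involves at most $q+1\le2q$ groups.

The guards of $U$ are the vertices of $\partial U$ and of $\partial X\cap U$ for all marked $X$. There are at most $k+4kD^2\le5kD^2$ of them. Every region joins a group in its round, so the process terminates.

\emph{The invariant.} Let $U'$ be alive after the round, and let $U$ be a region containing it. If a set $X$ marked for $U$ split $U'$, then by (b) the set $U'$ would contain a guard in $\partial X\cap U$. So no such set splits $U'$. The members of a chain that split $U'$ are consecutive, and hence lie in one unmarked run. Thus at most $2qD=p/2$ old groups split $U'$. By \eqref{eq:new}, at most $p/2$ new groups do so. This proves the invariant.

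\emph{Coloring.} Consider a group with guard $v$. Its members lie in the at most $K$ regions of its round that contain $v$. By the invariant and \eqref{eq:new}, at most $K(p+5kD^4)=O(k^5K^5)$ earlier groups split one of its members. Color the groups in order of creation, giving each a color different from those earlier groups. By (a), partition each group into chains numbered $1,\dots,K$.

Take two sets with the same color and chain number. If they belong to the same group, then they are nested. Otherwise the earlier one does not split the later one, so they are disjoint or nested. This gives $O(k^5K^6)$ laminar families.
\end{proof}

\begin{remark}\label{rem:rooted}
The rooted flow-augmentation of \cite{ASW} has no deterministic version with a number of outputs independent of $n$, even for $k=3$. Take a bidirected path $x_0v_1x_1\cdots v_Nx_N$, add all edges $(x_{i-1},x_i)$, and identify $x_0$ and $x_N$ with $s$. For $a<b$, the vertex set $T_{ab}$ of the subpath from $v_a$ to $v_b$ is a $3$-bond with three entering edges, and $s$ reaches all other vertices while avoiding it. So if $\delta^-(T_{ab})$ is a rooted min-cut of $G+A$, then no edge of $A$ enters $T_{ab}$.

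The same $A$ cannot serve both $T_{ab}$ and $T_{bc}$, because their intersection $\{v_b\}$ would have incoming capacity two. Associate with each $b$ the collection of outputs that serve some $T_{ab}$. For $b<c$, an output serving $T_{bc}$ is in the collection of $c$ but not in that of $b$. The $N$ collections are therefore distinct, and at least $\log_2N$ outputs are needed.
\end{remark}

\section{Strong Connectivity Oracle}\label{sec:oracle}

Fix any vertex $s$. A graph is $\lambda$-strongly connected if and only if neither it nor its reverse has an $s$-rooted cut of size less than $\lambda$. We build one structure for each direction, so it suffices to detect rooted cuts.

Delete the edges entering $s$, and replace $G$ by the subgraph of Theorem~\ref{thm:bcr}. Now $m\le2^kn$. A query locates each failed edge among the at most $2^k$ edges entering its head, and ignores it if it was discarded. We assume that $s$ reaches every vertex, since otherwise all answers are negative.

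\subsection{Matrix Products on Tree Paths}

Consider a rooted forest in which each non-root node $v$ carries a $k\times k$ matrix $B_v$ over a field. For a downward path $a=v_0,v_1,\dots,v_r=x$, let $\Pi(a,x)=B_{v_r}\cdots B_{v_1}$. The next lemma groups the factors by rank, as in factorization forests for matrices \cite{ANSW}. It uses the fact that the ancestor of a node at a given depth can be found in constant time with linear space \cite{BF}.

\begin{lemma}\label{lem:products}
For a forest with $N$ nodes, one can store $O(k^3N)$ field elements and $O(kN)$ further words so that any $\Pi(a,x)$ can be computed with $O(k^4)$ field and word operations. The construction takes polynomially many operations.
\end{lemma}
\begin{proof}
We recurse on an upper bound $d\le k$ for the ranks of the matrices $B_v$. The case $d=0$ is trivial, as is a query with $a=x$.

Mark the roots, and process the other nodes from the top down. Let $v^*$ be the nearest marked proper ancestor of $v$. Store $B_v$ and $\Pi(v^*,v)$, and mark $v$ if $\Pi(v^*,v)$ has rank less than $d$. The marked nodes form a forest with matrices $\Pi(v^*,v)$, and we recurse on it with bound $d-1$.

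Suppose $v$ is unmarked. The column space of $\Pi(v^*,v)$ has dimension $d$ and lies in that of $B_v$, so the two are equal. Store a matrix $C_v$ with $B_v=\Pi(v^*,v)C_v$.

First consider a query path with no marked interior node. If it has one edge, then the answer is $B_x$. Otherwise, let $v$ be the child of $a$ on the path. Then $v$ is unmarked and $v^*=x^*$, so
\[
\Pi(a,x)=\Pi(v,x)B_v=\Pi(v,x)\Pi(v^*,v)C_v=\Pi(x^*,x)C_v.
\]
For any other path, let $z$ be its highest marked interior node. It is found by an ancestor query in the forest of marked nodes. We have $\Pi(a,x)=\Pi(x^*,x)\,\Pi(z,x^*)\,\Pi(a,z)$. The first factor is stored, the second is one recursive query, and the third falls under the previous case. Each of the at most $k$ levels uses $O(1)$ matrix multiplications.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{A determinant test.}
Write each edge as $e=(a_e,b_e)$. Let $\one_v$ be the unit vector of $v$, indexed by $V-s$, and let $\one_s=0$. For $Z\subseteq E$, define
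\[
L_Z=\sum_{e\in E\setminus Z}\one_{b_e}(\one_{b_e}-\one_{a_e})^{\top},\qquad L=L_\emptyset.
\]
By the directed matrix-tree theorem \cite{Tut}, $\det L_Z$ is the number of spanning out-arborescences of $G-Z$ rooted at $s$. So it is zero exactly when $Z$ is a rooted cut. For $W\in\W$, the determinant of the principal submatrix $L[W,W]$ counts such arborescences after $V\setminus W$ is contracted into $s$, and is therefore positive. All these numbers are at most $2^{kn}$.

Call a prime $p$ \emph{good} if it divides no nonzero $\det L_Z$ with $|Z|\le k$ and no $\det L[W,W]$ with $W\in\W$. There are $n^{O(k)}$ such determinants, each with at most $kn$ prime factors. So for a large constant $c$, a random prime below $n^{ck}$ is good with high probability. We can also find a good prime deterministically in time $n^{O(k)}$, by computing all these determinants. The choice of $p$ is the only place where randomness is used.

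We work over $\mathbb F_p$ for a good $p$. An element takes $O(k)$ words, and additions and multiplications take $\poly(k)$ time. For each edge $e$, let $\gamma_e=L^{-1}\one_{b_e}$ and $\gamma_e(s)=0$. Define
\[
y_e(f)=\gamma_e(a_f)+[f=e],\qquad Q[f,e]=y_e(f)-\gamma_e(b_f),
\]
where $[f=e]$ is $1$ if $f=e$ and $0$ otherwise. The identity $\det(L-XY^\top)=\det L\cdot\det(I-Y^\top L^{-1}X)$ gives $\det L_Z=\det L\cdot\det Q[Z,Z]$. Hence, for $|Z|\le k$,
\begin{equation}\label{eq:test}
Z\text{ is an $s$-rooted cut}\iff Q[Z,Z]\text{ is singular}.
\end{equation}

\paragraph{Recovering the entries.}
\begin{lemma}\label{lem:entries}
There is a structure with $k^{O(k)}n$ space that, given edges $e$ and $f$, takes time $2^k\poly(k)$ and returns either $Q[f,e]$ or ``unknown''. It returns $Q[f,e]$ whenever $e$ and $f$ enter a common $k$-bond.
\end{lemma}
\begin{proof}
Let $W\in\W$, and let $e$ be an edge with $a_e\notin W$. The rows of $L\gamma_e=\one_{b_e}$ indexed by $W$ say that
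\[
L[W,W]\,\gamma_e|_W=\sum_{g\in\delta^-(W)}y_e(g)\,\one_{b_g}|_W.
\]
Since $L[W,W]$ is invertible, $\gamma_e|_W$ is a linear function of the \emph{boundary vector} $y_e|_{\delta^-(W)}$, and this function does not depend on $e$. The same holds for $y_e(f)$ and $Q[f,e]$ whenever $b_f\in W$. Indeed, either $f\in\delta^-(W)$, or $a_f\in W$ and $y_e(f)=\gamma_e(a_f)$.

View each laminar family of Theorem~\ref{thm:laminar} as a forest. Attach each edge $f$ as a leaf below the smallest set of the family containing $b_f$, if there is one. Give each non-root set the matrix that maps its parent's boundary vector to its own. Give each leaf $f$ the row that maps its parent's boundary vector to $Q[f,e]$. Pad all matrices with zeros to size $k\times k$, and apply Lemma~\ref{lem:products}. Each forest has $O(n+m)$ nodes, so the total space is $k^{O(k)}n$.

For each edge $e$, choose a minimal subfamily $\W'_e\subseteq\W_e$ with the same union as $\W_e$. We claim that $|\W'_e|\le2^k$. Pick from each $W\in\W'_e$ a vertex that lies in no other member, and let $Y$ be the set of these vertices. The vertices that reach $b_e$ in $G-\delta^-(W)$ are exactly those of $W$. So Lemma~\ref{lem:hit} with $t=b_e$ must return $Y'=Y$, which proves the claim. For each $W\in\W'_e$, store with $e$ a pointer to $W$ and the vector $y_e|_{\delta^-(W)}$.

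Given $e$ and $f$, look for $W\in\W'_e$ that contains $b_f$. Each test asks whether the leaf $f$ is a descendant of $W$ in its forest, and takes constant time. If there is no such $W$, return ``unknown''. Otherwise, apply $\Pi(W,f)$ to the stored vector. All sets on this path avoid $a_e$, so the result is $Q[f,e]$.

Finally, if $e$ and $f$ enter a $k$-bond $T$, then $b_f\in T\subseteq\bigcup\W_e=\bigcup\W'_e$. So a suitable $W$ exists.
\end{proof}

\paragraph{The query.}
Given $F$, apply Lemma~\ref{lem:entries} to all ordered pairs of its edges, including equal pairs. For each nonempty $Z\subseteq F$ such that all entries of $Q[Z,Z]$ were returned, test whether $Q[Z,Z]$ is singular. Gaussian elimination by cross-multiplication does this without division. Report a rooted cut if some tested matrix is singular. The total time is $2^k\poly(k)$.

Every report is correct by \eqref{eq:test}. Conversely, if $F$ is a rooted cut, then by Lemma~\ref{lem:bond} it contains $Z=\delta^-(T)$ for some $k$-bond $T$. All entries of $Q[Z,Z]$ are returned, and this matrix is singular. Once $p$ is chosen, the construction takes time $k^{O(k)}n^{O(1)}$. This proves Theorem~\ref{thm:main}.

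\subsection{Proof of Theorem~\ref{thm:lambda}}

Here we use all earlier results with $\ell=k+\lambda$ in place of $k$. This includes the sparsification, which then preserves whether $G-F$ has a rooted cut of size less than $\lambda$. We may assume that $G$ itself has no such cut. The oracle will exhibit a cut as the edges entering an intersection of precomputed sets.

\begin{lemma}\label{lem:lists}
In time $\ell^{O(\ell)}n^{O(1)}$, one can compute $\ell^{O(\ell)}$ lists such that, for every $\ell$-bond $T$ and every $e\in\delta^-(T)$, some list $\Lambda$ has $\first_\Lambda(T)=e$.
\end{lemma}
\begin{proof}
Fix a laminar family from Theorem~\ref{thm:laminar}. For each edge $e$ that enters one of its sets, let $W_e$ be the largest such set. Order these edges by nonincreasing $|W_e|$.

Suppose $f$ precedes $e$ and $\head(f)\in W_e$. Then $W_e\subseteq W_f$ by laminarity, so $f$ enters $W_e$. Each $e$ therefore has fewer than $\ell$ such predecessors. Greedily divide the order into $\ell$ lists, placing each $e$ in a list $\Lambda$ that contains none of them. Then $\first_\Lambda(T)=e$ for every $T\subseteq W_e$ containing $\head(e)$. Doing this for every laminar family proves the lemma.
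\end{proof}

\paragraph{The structure.}
A \emph{type} is a set $\tau$ of at most $\ell$ of these lists. A set $M$ \emph{has type $\tau$} if $\Lambda\mapsto\first_\Lambda(M)$ is a bijection from $\tau$ to $\delta^-(M)$. There are $2^{O(\ell^2\log\ell)}$ types. By Lemma~\ref{lem:lists}, every $\ell$-bond has a type.

For each edge $e$ and type $\tau$, we compute a family $\M(e,\tau)$. Consider every frame for $\head(e)$ with $|\tau|$ paths, and every bijection between its paths and $\tau$. Apply Lemma~\ref{lem:restrict} to each matched path and list. Then add to $\M(e,\tau)$ the largest tight set avoiding $\tail(e)$, if there is one. This gives $\ell^{O(\ell)}$ sets, all of type $\tau$. They have the following property.
\begin{itemize}
\item[($**$)] If an $\ell$-bond $T$ has type $\tau$, and $e=\first_\Lambda(T)$ with $\Lambda\in\tau$, then some $M\in\M(e,\tau)$ satisfies $T\subseteq M$ and $\first_\Lambda(M)=e$.
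\end{itemize}
To see this, take a frame for $\head(e)$ in which $T$ is tight. Match each $P_i$ to the list of $\tau$ whose first edge into $T$ is $e_i(T)$. Then $T$ stays tight, so the resulting $M$ contains it. The edge $e$ enters $M$ and lies on the path matched to $\Lambda$, so $\first_\Lambda(M)=e$.

Fix a depth-first search tree of $G$ from $s$. For each $M\in\M(e,\tau)$ we store only the following $O(\ell)$ words:
\begin{itemize}
\item For each $\Lambda\in\tau$, the edge $\first_\Lambda(M)$ and its position in $\Lambda$.
\item The \emph{trace} of $M$, which is its intersection with the tree path from $s$ to $\head(e)$. It consists of at most $\rho(M)\le\ell$ subpaths. We store the preorder and postorder numbers of their endpoints.
\end{itemize}
The space and construction time are as claimed.

\paragraph{The query.}
Try every nonempty $F'\subseteq F$, every type $\tau$, and every choice of sets $M_e\in\M(e,\tau)$ for $e\in F'$. For $\Lambda\in\tau$, let $f_\Lambda$ be the latest in $\Lambda$ of the edges $\first_\Lambda(M_e)$. Report a rooted cut of size less than $\lambda$ in $G-F$ if
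\begin{enumerate}
\item the traces of the sets $M_e$ have a common vertex, and
\item fewer than $\lambda$ of the edges $f_\Lambda$ lie outside $F$.
\end{enumerate}
The highest common vertex of the traces, if there is one, is the top of a stored subpath. So the first condition takes $\poly(\ell)$ ancestor tests, and the whole query takes time $2^{O(\ell^2\log\ell)}$.

\paragraph{Correctness.}
Suppose the oracle reports a cut. The set $X=\bigcap_{e\in F'}M_e$ is nonempty and avoids $s$. An edge $f$ entering $X$ enters some $M_e$, so $f=\first_\Lambda(M_e)$ for some $\Lambda\in\tau$. Its head lies in every $M_{e'}$, so no $\first_\Lambda(M_{e'})$ is later than $f$. Thus $f=f_\Lambda$. By the second condition, fewer than $\lambda$ edges enter $X$ in $G-F$.

Conversely, suppose $G-F$ has a rooted cut of size less than $\lambda$. Apply Lemma~\ref{lem:bond} to the union of this cut with $F$. We obtain an $\ell$-bond $T$ with $|\delta^-(T)\setminus F|<\lambda$. The set $F'=\delta^-(T)\cap F$ is nonempty, since $\rho(T)\ge\lambda$. Let $\tau$ be a type of $T$, and choose $M_e\supseteq T$ for each $e\in F'$ by ($**$).

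Since $G[T]$ is strongly connected, the first vertex of $T$ visited by the depth-first search is an ancestor of all of $T$. It lies in every trace, so the first condition holds.

Let $e\in F'$ with $e=\first_\Lambda(T)$. Every $M_{e'}$ contains $T$, so $\first_\Lambda(M_{e'})$ is no later than $e$, and equality holds for $e'=e$. Hence $f_\Lambda=e$. At most $|\tau|-|F'|<\lambda$ of the edges $f_\Lambda$ therefore lie outside $F$, and the oracle reports a cut. This proves Theorem~\ref{thm:lambda}.

\paragraph{Open Questions.}
Can the space be reduced to $2^{O(k)}n$, with query time still independent of $n$? It would suffice to prove Lemma~\ref{lem:chains} with $K=2^{O(k)}$, since the space in Theorem~\ref{thm:main} is $2^k\poly(k,K)\,n$. It is also open whether the query time can be made polynomial in $k$ with space linear in $n$.

\end{document}
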